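# A proof of chiral symmetry restoration at high temperature in the planar limit.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the massless overlap Dirac operator has a spectral gap in the planar limit of four dimensional SU(N) lattice gauge theory at high temperature. The result holds for the isotropic single plaquette action, for any temporal extent $L_4\ge2$, and for all 't Hooft couplings below a threshold that does not depend on the spatial volume. We also determine the gap at weak coupling for every twist $\theta$ of the fermions. For large $L_4$ it is $(\pi-|\theta|)T$. The main step is to show that all eigenvalues of the Polyakov loop, with no exception, lie on a short arc.

## 1. Introduction.

Hot QCD is expected to be both deconfined and chirally symmetric. With many colors the two properties can be studied in the pure gauge ensemble, where deconfinement is a first order transition at a temperature $T_d$ [3].

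Narayanan and Neuberger [1] found numerically that above $T_d$ the planar theory restores chiral symmetry in the strongest possible way: the Dirac spectrum has a gap around zero. They also saw that the gap falls almost linearly when the boundary condition of the fermions is twisted. In a sequel [2] they left open whether perturbation theory describes the spectral edge correctly, even at high temperature. In this paper we prove that the gap exists at high temperature, for the action and the Dirac operator of [1], and we locate the edge.

The gap is a delicate property. At small $N$ the quenched theory has near-zero modes also above $T_d$ [4]. At large $N$, one eigenvalue of the Polyakov loop sitting opposite to the others over a large region would close the gap. The free energy at order $N^2$ cannot see such an eigenvalue, and neither can any normalized trace. The one loop potential [5] says that it is pulled back to the others. To prove this we must compare free energies at order $N$, uniformly in the volume, although the long distance magnetic sector is not perturbative.

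We do so by comparing the theory with $n$ colors to the theory with $n-1$ colors. The fields that connect one color to the rest form a vector, and their integral is nearly Gaussian. The remaining matrix integral cancels in the comparison and is never evaluated.

## 2. Lattice setup.

The lattice $\Lambda$ is periodic, with $|\Lambda|=L^3L_4$ sites $x=(\mathbf x,x_4)$ and $L_4\ge2$. The links $U_\mu(x)$ are in SU(N) or U(N). Their distribution is Haar measure times $e^{-S}$, where
$$
S=K\sum_p\|1-U_p\|_2^2,\qquad K=bN. \tag{2.1}
$$
The sum runs over plaquettes, and $b$ is the inverse 't Hooft coupling of [1]. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms. The Polyakov loop is $P_{\mathbf x}=U_4(\mathbf x,0)\cdots U_4(\mathbf x,L_4-1)$.

Let $\phi$ be the phase of $\sum_{\mathbf x}{\rm Tr}P_{\mathbf x}$. As in [1], the fermions are twisted relative to this phase. In the covariant shifts $(T_\mu\psi)(x)=U_\mu(x)\psi(x+\hat\mu)$ we multiply one layer of temporal links by $-e^{i(\theta-\phi)}$. The physical case is $\theta=0$. The overlap operator [6], at Wilson mass $M=-3/2$, is given by
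$$
H_w=\gamma_5\Big[M+4-\sum_\mu\Big(\frac{1-\gamma_\mu}2T_\mu+\frac{1+\gamma_\mu}2T_\mu^\dagger\Big)\Big],
$$
$$
V=\gamma_5\,{\rm sign}(H_w),\qquad D_o=\frac{1+V}2,\qquad A=\frac{1+V}{1-V}. \tag{2.2}
$$
The continuum Dirac operator corresponds to $2|M|A=3A$. Our observable is $\lambda_1(\theta)$, the lowest eigenvalue of $\sqrt{-A^2}$, zero modes included.

For free fields put $w(p)=M+\sum_\mu(1-\cos p_\mu)$ and $\omega(p)=(w^2+\sum_\mu\sin^2p_\mu)^{1/2}$. The function $\omega$ never vanishes. Let $\mathcal B_\theta$ be the set of momenta with $e^{iL_4p_4}=-e^{i\theta}$ and arbitrary spatial components. The free gap is
$$
\lambda_0(\theta)=\min_{p\in\mathcal B_\theta}\sqrt{\frac{\omega+w}{\omega-w}}. \tag{2.3}
$$
The square root vanishes only at $p=0$, near which it is $\frac13|p|(1+O(p^2))$. Hence $\lambda_0(\theta)>0$ for $|\theta|<\pi$, and
$$
3L_4\,\lambda_0(\theta)=\pi-|\theta|+O(L_4^{-2}). \tag{2.4}
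$$

We shall prove the following, for both gauge groups.

**Theorem 1.** *Fix $L_4\ge2$ and $\eta>0$. There is $b_0(L_4,\eta)$ such that for all $b\ge b_0$, $L\ge b^{1/3}$ and $N\ge b$,*
$$
{\rm Prob}\big(\,|\lambda_1(\theta)-\lambda_0(\theta)|\le\eta\ \text{ for all }\theta\,\big)\ \ge\ 1-L^5/N^2 .
$$

Since $b_0$ does not depend on $L$, one may take $N\to\infty$ and then $L\to\infty$ at fixed coupling. For $\eta<\lambda_0(\theta)$ the condensate at quark mass $m>0$ obeys
$$
\limsup_{N\to\infty}\frac1{N|\Lambda|}\big\langle{\rm Tr}\,(3A+m)^{-1}\big\rangle\le\frac{4m}{9(\lambda_0(\theta)-\eta)^2} \tag{2.5}
$$
for every $L\ge b^{1/3}$. So chiral symmetry is restored. In the same way the difference of susceptibilities that measures axial U(1) breaking, a spectral average of $m^2/(9\lambda^2+m^2)^2$, is $O(m^2)$.

To state the result on the Polyakov loop, define $E(\mathbf k)\ge0$ by $\cosh E=1+\sum_{i=1}^3(1-\cos k_i)$. The lattice one loop potential is
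$$
v(\alpha)=\int\frac{d^3k}{(2\pi)^3}\log\Big(1+\frac{1-\cos\alpha}{\cosh L_4E-1}\Big)=\sum_{j\ge1}c_j(1-\cos j\alpha), \tag{2.6}
$$
with $c_j=\frac2j\int\frac{d^3k}{(2\pi)^3}e^{-jL_4E}$. It increases strictly on $[0,\pi]$ from $v(0)=0$. For an $n\times n$ unitary $P$ we write ${\rm Tr}\,v(P)=\sum_jc_j(n-{\rm Re\,Tr}P^j)$. Since $0<c_j=O(j^{-4})$, this is Lipschitz in the trace norm, uniformly in $n$.

**Theorem 2.** *Fix $L_4\ge2$ and $0<\sigma<\pi$. There is $b_0(L_4,\sigma)$ such that the following holds whenever*
$$
b\ge b_0,\qquad N\ge b,\qquad b^{1/3}\le L\le e^{N/4}. \tag{2.7}
$$
*At any given $\mathbf x$, with probability at least $1-e^{-Nv(\sigma)}$, the trace of $P_{\mathbf x}$ is nonzero and all $N$ eigenvalues lie within an angle $\sigma$ of its phase.*

In sections 3–6 we assume (2.7) with $b_0$ large. Constants $C$ and $O(\cdot)$ depend only on $L_4$. A quantity is $o(X)$ if its ratio to $X$ tends to zero as $b\to\infty$, uniformly in all other variables. We use the scales
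$$
\epsilon=b^{-1/2},\quad\delta_0=\epsilon^{0.6},\quad\delta=\epsilon^{0.54},\quad\ell=\lceil1/\delta_0\rceil,\quad\tau=\epsilon^{0.9},\quad\kappa=2K\tau .
$$
They are chosen so that $\ell=o(L)$ and each of
$$
K\delta^2\epsilon^{0.99},\qquad K\delta^4,\qquad\kappa\delta\delta_0,\qquad\kappa\epsilon^2,\qquad\log K \tag{2.8}
$$
is $o(N)$.

We also need the U(n) theories with $n\le N$ and the *same* $K$. For a bounded class function $F\ge0$ define
$$
Z_n[F]=\int dU\,e^{-S}\prod_{\mathbf x}F(P_{\mathbf x}),\qquad z_n[F]=Z_n[F]^{1/L^3}. \tag{2.9}
$$
When $Z_n[F]>0$, the normalized integrand is called the $F$-ensemble.

## 3. Transfer matrix bounds.

This section applies to U(n) and to SU(N), and we drop the index $n$. The methods are chessboard estimates and Gaussian domination [7].

Cut the lattice into $L$ slices perpendicular to a *spatial* axis. View the links in a slice as a point $X$ of a Euclidean space, with $\langle X,X'\rangle=\sum{\rm Re\,Tr}X^\dagger X'$. Gauge the links between slices to 1, except in one layer. Integrating over that layer gives the projection $\Pi$ on gauge invariant functions, so
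$$
Z[F]={\rm Tr}\,\Pi\mathcal T^L,\qquad\mathcal T=\Phi^{1/2}k\,\Phi^{1/2},\qquad k(X,X')=e^{-K|X-X'|^2}.
$$
The gauge invariant function $\Phi\ge0$ collects the plaquettes and the factors $F$ inside a slice. The Fourier transform $g$ of the Gaussian is positive. Hence $k=B^\dagger B$, with $(Bf)(p)=g(p)^{1/2}\int dX\,e^{i\langle p,X\rangle}f(X)$.

**Lemma 1.** *Give each spatial site its own weight $F_{\mathbf x}$, and multiply each $U_p$ in the action by an arbitrary fixed phase. The resulting partition function is at most $\prod_{\mathbf x}z[F_{\mathbf x}]$.*

*Proof.* The kernel between slices $s$ and $s+1$ becomes $B^\dagger B_s$, where $B_s$ is $B$ with each link of $X$ multiplied by a phase. This kernel commutes with $\Pi$, and $B_s^\dagger B_s=k$. The partition function is
$$
{\rm Tr}\prod_s(\Pi\Phi_s^{1/2}B^\dagger)(B_s\Phi_{s+1}^{1/2}\Pi).
$$
Hölder's inequality for $2L$ factors bounds it by $\prod_s[{\rm Tr}\,\Pi(\Phi_s^{1/2}k\Phi_s^{1/2})^L]^{1/L}$. In each factor the weights are constant along the chosen axis, and the plaquettes parallel to that axis carry no phase. Repeat for the other two spatial axes. Every plaquette is parallel to one of the three. ∎

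Two consequences are
$$
z[F+G]\le z[F]+z[G],\qquad{\rm Prob}(P_{\mathbf x}\in\mathcal A)\le z[1_{\mathcal A}]/z[1]. \tag{3.1}
$$

Call a configuration *regular* if the holonomy of every $r\times1$ rectangle, with the side $r\le10\ell$ along a spatial axis, is within $\epsilon^{0.99}\sqrt r$ of 1 in operator norm. The case $r=1$ covers all plaquettes. The growth as $\sqrt r$, rather than $r$, will be essential.

**Lemma 2.** *In every $F$-ensemble the configuration is regular with probability at least $1-e^{-N}$.*

*Proof.* Slice perpendicular to the side $r$, with the exceptional layer away from the rectangle. We must bound $\|\Delta\|$, where $\Delta$ is the difference between a link in slice 0 and its translate in slice $r$.

Fix unit vectors $\zeta,\zeta'$ and $t>0$. Let $h$ equal $t\zeta\zeta'^\dagger$ on that link and zero elsewhere. Replacing $X-X'$ by $X-X'-h$ in $k$ defines an operator $\mathcal T_h$, and
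$$
\big\langle e^{2Kt\,{\rm Re}\,\zeta^\dagger\Delta\zeta'}\big\rangle=e^{Krt^2}\,\frac{{\rm Tr}\,\Pi\mathcal T_h^r\mathcal T^{L-r}}{{\rm Tr}\,\Pi\mathcal T^L}.
$$
The operator $\mathcal T_h$ is not gauge invariant. It does commute with the gauge transformations that fix $\zeta$ at the start of the link and $\zeta'$ at its end. Let $\Pi'\ge\Pi$ project on the functions invariant under this subgroup. Since $\mathcal T_h$ differs from $\mathcal T$ by a phase inserted between $B^\dagger$ and $B$, Hölder's inequality on the range of $\Pi'$ bounds the numerator by ${\rm Tr}\,\Pi'\mathcal T^L$.

This last trace is the partition function with two links of the exceptional layer restricted to the stabilizers of $\zeta$ and $\zeta'$. A Haar distributed link can be written as $g_1g_2$. Here $g_2$ is Haar distributed in the stabilizer of $\zeta$, the vector $g_1\zeta$ is uniform on the sphere, and $g_1$ acts in at most two dimensions, with $\|g_1-1\|_1\le2|g_1\zeta-\zeta|$. The event $|g_1\zeta-\zeta|\le1/b$ has measure at least $(1+2b)^{-2N}$. On this event $g_1$ changes the action by at most $CK/b=CN$. Therefore ${\rm Tr}\,\Pi'\mathcal T^L\le b^{CN}\,{\rm Tr}\,\Pi\mathcal T^L$.

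Optimizing $t$ gives ${\rm Prob}({\rm Re}\,\zeta^\dagger\Delta\zeta'>y)\le b^{CN}e^{-Ky^2/r}$. The norm $\|\Delta\|$ is at most twice the maximum over a pair of $\frac14$-nets, each with at most $9^{2N}$ points. So a rectangle violates regularity with probability at most
$$
\exp\big(CN\log b-\tfrac14N\epsilon^{-0.02}\big)\le e^{-2N}.
$$
There are at most $C\ell L^3\le L^4\le e^N$ rectangles. ∎

The next bound is due to Borgs and Seiler [8]. We include a proof in our normalization.

**Lemma 3.** *For neighboring sites, $\langle|{\rm Tr}P_{\mathbf x}-{\rm Tr}P_{\mathbf y}|^2\rangle\le(1+1/b)^{L_4}-1$.*

*Proof.* On the group, $k$ is proportional to $e^{2K\langle X,X'\rangle}=\langle e(X),e(X')\rangle$. The $e(X)$ are coherent states, with $\hat a_ie(X)=X_ie(X)$ and $[\hat a_i,\hat a_j^\dagger]=\delta_{ij}/2K$.

For a real polynomial $q$ put $Q=q(\hat a)$. Multiplying the kernel by $(q(X)-q(X'))^2$ inserts between the coherent states the operator
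$$
Q^2+Q^{\dagger2}-2Q^\dagger Q=(Q-Q^\dagger)^2+[Q,Q^\dagger]\le[Q,Q^\dagger].
$$
The rest of the system contributes $\Pi\mathcal T^{L-1}\ge0$, so the inequality passes to expectations. By Wick's theorem the commutator multiplies the kernel by
$$
\sum_{j\ge1}\frac{\langle\partial^jq(X),\partial^jq(X')\rangle}{(2K)^j\,j!}.
$$
Now sum over $q={\rm Re\,Tr}P$ and $q={\rm Im\,Tr}P$. Differentiating $j$ distinct links cuts the loop into $j$ unitary segments, so $\sum_q|\partial^jq|^2/j!=\binom{L_4}j(2N)^j$. Cauchy–Schwarz and $N/K=1/b$ finish the proof. ∎

## 4. Singling out one color.

We first need a slowly varying direction in color space that follows a prescribed eigenvalue $e^{i\alpha}$ of the Polyakov loop. Eigenvectors themselves will not do, because they can turn quickly when eigenvalues are close.

For a field $\xi(x)$ of unit vectors define
$$
G_\mu(x;\xi)=\big|(1-\xi(x)\xi(x)^\dagger)\,U_\mu(x)\,\xi(x+\hat\mu)\big| .
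$$
Suppose that $P$ has an eigenvalue within $\delta_0$ of $e^{i\alpha}$. We call $P$ *isolated* if this is its only eigenvalue within $3\delta_0$ of $e^{i\alpha}$, counting multiplicity. Otherwise we call it *crowded*.

**Lemma 4.** *Let $U$ be regular, with all $P_{\mathbf x}$ isolated or all $P_{\mathbf x}$ crowded. Then there is a unit vector field $\xi$ such that everywhere*
$$
G_\mu(x;\xi)\le C\delta_0,\qquad|(P_{\mathbf x}-e^{i\alpha})\,\xi(\mathbf x,0)|\le C\delta_0 . \tag{4.1}
$$

*Proof.* It suffices to construct $\xi$ at $x_4=0$. Parallel transport along the temporal links then extends it, with additional errors $O(\epsilon^{0.99})$.

Cut each spatial circle into intervals of length between $\ell$ and $2\ell$. Cut each resulting box into six tetrahedra in the standard way. Each vertex $\mathbf y$ lies in 24 tetrahedra. The piecewise linear hat functions $f_{\mathbf y}$ sum to one and have gradients $O(\delta_0)$.

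On the cube of half-side $4\ell$ centered at $\mathbf y$, take the axial gauge in which transport from $\mathbf y$ along directions 1, 2, 3, in this order, is trivial. Every spatial link is then a product of at most two rectangle holonomies. Similarly $P_{\mathbf x}$ differs from $P_{\mathbf y}$ by at most $3L_4$ of them. By regularity,
$$
U_i=1+O(\rho),\qquad P_{\mathbf x}=P_{\mathbf y}+O(\rho),\qquad\rho=\epsilon^{0.69}. \tag{4.2}
$$
Both $\rho\ell$ and $\rho/\delta_0$ are $o(1)$.

At each vertex we shall choose a unit vector $\zeta_{\mathbf y}$ in the spectral subspace of $P_{\mathbf y}$ for eigenvalues within $3\delta_0$ of $e^{i\alpha}$. Let $\zeta_{\mathbf y}(\mathbf x)$ be its transport to $\mathbf x$ along the axial path. By (4.2), its covariant gradient is $O(\rho)$, and $(P_{\mathbf x}-e^{i\alpha})\zeta_{\mathbf y}(\mathbf x)=O(\delta_0)$. In the axial gauge of one vertex of a tetrahedron, all these transports within the tetrahedron are $1+O(\rho\ell)=1+o(1)$.

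In the isolated case $\zeta_{\mathbf y}$ is fixed up to a phase. By (4.2) and the separation of the eigenvalue, the four lines at the vertices of a tetrahedron agree up to $O(\rho/\delta_0)$. So the matrix
$$
\sum_{\mathbf y}f_{\mathbf y}(\mathbf x)\,\zeta_{\mathbf y}(\mathbf x)\zeta_{\mathbf y}(\mathbf x)^\dagger
$$
is within $o(1)$ of a rank one projection, and its covariant gradient is $O(\delta_0)$. The projection on its top eigenvector $\xi$ therefore has gradient $O(\delta_0)$. Also, $\xi$ is a combination of the $\zeta_{\mathbf y}(\mathbf x)$ with bounded coefficients. This gives (4.1).

In the crowded case each spectral subspace contains a unit sphere $S^3$. Choose the $\zeta_{\mathbf y}$ on these spheres one after another. For each tetrahedron at $\mathbf y$, require $\zeta_{\mathbf y}$ to be at distance at least $c$ from the real span of the vectors already chosen at its other vertices, transported to $\mathbf y$. That span has dimension at most three, so the requirement excludes a fraction $O(c)$ of $S^3$. For a small absolute constant $c$, all 24 requirements can be met.

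The four vectors of each tetrahedron are then linearly independent over the reals, with Gram determinant at least $c^6-o(1)$. Hence $\sum_{\mathbf y}f_{\mathbf y}(\mathbf x)\zeta_{\mathbf y}(\mathbf x)$ is bounded away from zero. Normalizing it gives (4.1). ∎

Next we split the links with respect to the first basis vector $e_1$. For $n\ge2$ write
$$
U=R(W)D,\qquad D=\begin{pmatrix}u&0\\0&U'\end{pmatrix},\qquad R(W)=\begin{pmatrix}\sqrt{1-|W|^2}&-W^\dagger\\W&\sqrt{1-WW^\dagger}\end{pmatrix}.
$$
Here $u\in{\rm U}(1)$, $U'\in{\rm U}(n-1)$, and $W$ is in the unit ball of $\mathbb C^{n-1}$. The uniform measure on $S^{2n-1}$ projects to the uniform measure on this ball. Thus
$$
dU=a_n\,du\,dU'\,dW,\qquad a_n=(n-1)!/\pi^{n-1}, \tag{4.3}
$$
with $dW$ Lebesgue measure. Note that $G_\mu(x;e_1)=|W_\mu(x)|$.

We have $DR(W)D^\dagger=R(\Gamma W)$, where $\Gamma=\bar uU'$. For the gauge field $\Gamma$ define
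$$
\nabla_\mu\chi(x)=\Gamma_\mu(x)\chi(x+\hat\mu)-\chi(x),\qquad H_\Gamma=\nabla^\dagger\nabla,
$$
$$
(\mathsf dW)_{\mu\nu}=\nabla_\mu W_\nu-\nabla_\nu W_\mu\quad(\mu<\nu).
$$

Suppose all $|W|\le C\delta$. Then $U_p=R_1D_pR_2^\dagger$, where $R_1=R(W_\mu(x))R(\Gamma_\mu(x)W_\nu(x+\hat\mu))$ and $R_2$ is the same with $\mu\leftrightarrow\nu$. So $1-U_p$ has the same norms as $R_1^\dagger R_2-D_p$. The off-diagonal blocks of $R_1^\dagger R_2$ are $-(\mathsf dW)_p$ and $(\mathsf dW)_p^\dagger$, up to $O(\delta^3)$. Its block diagonal part differs from 1 by $O(\delta^2)$ in *trace* norm. It follows that
$$
\|1-D_p\|\le\|1-U_p\|+C\delta^2,
$$
$$
\|1-U_p\|_2^2=\|1-D_p\|_2^2+2|(\mathsf dW)_p|^2+O\big(\delta^2\|1-D_p\|+\delta^4\big).
$$
If the plaquettes of $U$ are $1+O(\epsilon^{0.99})$, so are those of $D$. Whenever those of $D$ are, (2.8) gives
$$
S(U)=S(U')+K\sum_p|1-u_p|^2+2K|\mathsf dW|^2+o(NL^3). \tag{4.4}
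$$

Finally we need the Gaussian determinants. Put $f_0=L_4\int\frac{d^3k}{(2\pi)^3}E(\mathbf k)$.

**Lemma 5.** *Let $\Gamma$ be a ${\rm U}(n')$ gauge field, $n'\le N$, with Polyakov loops $P^\Gamma_{\mathbf x}$.*

*(a) If its plaquettes are within $\epsilon^{1/2}$ of 1, and $\epsilon^2\le s\le\epsilon^{0.02}$, then*
$$
\log\det(H_\Gamma+s)=\sum_{\mathbf x}\big[n'f_0+{\rm Tr}\,v(P^\Gamma_{\mathbf x})\big]+o(NL^3).
$$
*(b) If its plaquettes are $1+O(\epsilon^{0.99})$, then*
$$
\log\det(\mathsf d^\dagger\mathsf d+\tau)=n'|\Lambda|\log\tau+3\log\det(H_\Gamma+\tau)+o(NL^3).
$$

*Proof.* (a) Write $H_\Gamma=8-\mathcal H$ and expand:
$$
\log\det(H_\Gamma+s)=n'|\Lambda|\log(8+s)-\sum_{j\ge1}\frac{{\rm Tr}\,\mathcal H^j}{j(8+s)^j}.
$$
Here ${\rm Tr}\,\mathcal H^j$ is a sum of traced holonomies over closed walks of length $j$. A simple random walk on $\Lambda$ returns after $j$ steps with probability at most $C(j^{-3/2}+L^{-3})$. So the terms with $j>j_0$ contribute at most $CNL^3(j_0^{-3/2}+L^{-3}\log b)$.

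A closed walk with $j\le j_0<L$ does not wind in space. Reordering its steps shows that its holonomy is within $j^2\epsilon^{1/2}$ of a conjugate of a power of $P^\Gamma_{\mathbf x}$. The power is the temporal winding number, and $\mathbf x$ is the starting point.

Let $b\to\infty$ and then $j_0\to\infty$. Each eigenvalue $e^{i\alpha}$ of each $P^\Gamma_{\mathbf x}$ contributes, up to $o(1)$, the value for a flat field in infinite space:
$$
\int\frac{d^3k}{(2\pi)^3}\log(2\cosh L_4E-2\cos\alpha)=f_0+v(\alpha).
$$

(b) Let $J=\mathsf d^\dagger\mathsf d+\nabla\nabla^\dagger+\tau$. Then
$$
(\mathsf d^\dagger\mathsf d+\tau)(\nabla\nabla^\dagger+\tau)=\tau J+\mathsf d^\dagger(\mathsf d\nabla)\nabla^\dagger .
$$
The operator $\mathsf d\nabla$ consists of the commutators $[\nabla_\mu,\nabla_\nu]$ and has norm $O(\epsilon^{0.99})=o(\tau)$. Both $J^{-1/2}\mathsf d^\dagger$ and $\nabla^\dagger J^{-1/2}$ have norm at most one. So the right side is $\tau J^{1/2}(1+o(1))J^{1/2}$.

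Next, $(JW)_\nu=(H_\Gamma+\tau)W_\nu+\sum_\mu[\nabla_\nu,\nabla_\mu^\dagger]W_\mu$, and these commutators are also $o(\tau)$. Hence $\log\det J=4\log\det(H_\Gamma+\tau)+o(NL^3)$. Lastly, $\det(\nabla\nabla^\dagger+\tau)=\tau^{3n'|\Lambda|}\det(H_\Gamma+\tau)$. Taking determinants in the displayed identity gives the claim. ∎

## 5. Removing and adding a color.

Integrating out one row and column of a matrix is the idea of the matrix renormalization group [9]. We combine it with a soft gauge fixing of the type introduced in [10].

For $P\in{\rm U}(n)$ and $P'\in{\rm U}(n-1)$, write $P\sim_\alpha P'$ if $P$ is within $\epsilon^{1/2}$, in trace norm, of a conjugate of ${\rm diag}(e^{i\alpha},P')$. Put
$$
q_n=\big[a_n(\pi/2K)^{n-1}\big]^{3L_4}e^{-2(n-1)f_0}.
$$

**Proposition 6.** *Let $2\le n\le N$. Let $F$ and $F'$ be weights on ${\rm U}(n)$ and ${\rm U}(n-1)$.*

*(a) Suppose that $F(P)=0$ unless $P$ has an eigenvalue within $\delta_0$ of $e^{i\alpha}$, and that $F(P)\le F'(P')\,e^{2{\rm Tr}\,v(e^{-i\alpha}P')}$ whenever $P\sim_\alpha P'$. Then*
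$$
z_n[F]\le e^{o(N)}\,q_n\,z_{n-1}[F'].
$$
*(b) Suppose that $F(P)\ge F'(P')\,e^{2{\rm Tr}\,v(e^{-i\alpha}P')}$ whenever $P\sim_\alpha P'$. Then*
$$
z_n[F]\ge e^{-o(N)}\,q_n\,z_{n-1}[F'].
$$

*Proof.* We write $\preceq$, $\succeq$ and $\doteq$ for relations that hold up to a factor $e^{o(NL^3)}$. For a family of Polyakov loops, of either size, set
$$
\Psi[P]=\sum_{\mathbf x}\big[(n-1)f_0+{\rm Tr}\,v(e^{-i\alpha}P_{\mathbf x})\big],\qquad I_0[P]=\big[a_n(\pi/\kappa)^{n-1}\big]^{|\Lambda|}e^{-\Psi[P]}.
$$

Call a configuration *split* if all $|W|\le C\delta$, the plaquettes of $D$ are $1+O(\epsilon^{0.99})$, and the Polyakov loops of $u$ are $e^{i\alpha}+O(\delta)$. Let $P'_{\mathbf x}$ be the Polyakov loop of $U'$. In a split configuration $\|U-D\|_1=O(\delta)$ on each link, so $P_{\mathbf x}\sim_\alpha P'_{\mathbf x}$. Moreover ${\rm Tr}\,v$ takes the same value, up to $o(N)$, on $e^{-i\alpha}P_{\mathbf x}$, $e^{-i\alpha}P'_{\mathbf x}$ and $P^\Gamma_{\mathbf x}$. In particular $I_0[P]\doteq I_0[P']$.

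If $(u,U')$ belongs to a split configuration, Lemma 5 gives
$$
\frac{a_n^{4|\Lambda|}}{I_0[P']}\int dW\,e^{-2K|\mathsf dW|^2-\kappa|W|^2}\ \doteq\ q_n^{L^3}\prod_{\mathbf x}e^{-2{\rm Tr}\,v(e^{-i\alpha}P'_{\mathbf x})}. \tag{5.1}
$$
The integral is over all of $\mathbb C^{4(n-1)|\Lambda|}$. It supplies $e^{-3\Psi}$, while $1/I_0$ supplies $e^{\Psi}$. The powers of $\tau$ cancel.

We shall also use the Gaussian correlation inequality [11]: under a centered Gaussian measure, the probability of an intersection of symmetric convex sets is at least the product of their probabilities. Suppose that a Gaussian field has mean square length at most $\delta^2/2$ at each site or link. Restricting all its lengths to be at most $\delta$ then costs at most a factor 2 per site or link.

(a) By (3.1) we may assume that $F$ is supported on isolated matrices only, or on crowded matrices only. By Lemma 2 we may restrict $Z_n[F]$ to regular $U$, at the cost of a factor 2.

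Let $\Omega(U)$ be the set of unit vector fields that obey (4.1) with $C_1\delta$ on the right, for a large constant $C_1$. Using the uniform probability measure at each site, define the gauge invariant function
$$
Y(U)=\int_{\Omega(U)}d\xi\ \exp\Big(-\kappa\sum_{x,\mu}G_\mu(x;\xi)^2\Big).
$$

We first show that $Y(U)\succeq I_0[P]$. Choose a gauge in which the field of Lemma 4 is $e_1$. The configuration is then split, with off-diagonal part $W^0=O(\delta_0)$. The phases of $\xi$ play no role, so we put $\xi=R(\chi)e_1$. The measure is $a_n\,d\chi$ at each site.

If all $|\chi(x)|\le\delta$, then $\xi\in\Omega(U)$, and
$$
G_\mu^2=|W^0_\mu+\nabla_\mu\chi+O(\delta^3)|^2\le|\nabla_\mu\chi|^2+C(\delta\delta_0+\delta^4).
$$
Take $s=\epsilon^{0.02}$. By (2.8),
$$
Y(U)\succeq a_n^{|\Lambda|}\int_{|\chi(x)|\le\delta}d\chi\ e^{-\kappa\langle\chi,(H_\Gamma+s)\chi\rangle}.
$$
In the unrestricted Gaussian measure, $\langle|\chi(x)|^2\rangle\le N/(\kappa s)=\delta^2/2$. So the restriction can be dropped, and Lemma 5(a) gives $Y(U)\succeq I_0[P]$.

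Now insert $Y(U)/I_0[P]\succeq1$ into the restricted integral for $Z_n[F]$. For each $\xi$, gauge transform $\xi$ to $e_1$. Regularity and the condition $e_1\in\Omega(U)$ make the configuration split. Use (4.3), (4.4) and the hypothesis on $F$, and drop the nonnegative U(1) action. This gives
$$
Z_n[F]\preceq\int du\,dU'\,e^{-S(U')}\prod_{\mathbf x}\Big[F'(P'_{\mathbf x})e^{2{\rm Tr}\,v(e^{-i\alpha}P'_{\mathbf x})}\Big]\frac{a_n^{4|\Lambda|}}{I_0[P']}\int dW\,e^{-2K|\mathsf dW|^2-\kappa|W|^2}. \tag{5.2}
$$
Here $(u,U')$ runs over pairs that belong to some split configuration. By (5.1), the right side is $\preceq q_n^{L^3}Z_{n-1}[F']$.

(b) Let $u^0$ equal 1 on spatial links and $e^{i\alpha/L_4}$ on temporal links. Let $H$ be the covariant Laplacian of the U(n) field $\bar u^0U$. This time define
$$
Y(U)=\int d\xi\ e^{-\kappa\langle\xi,H\xi\rangle},
$$
with no restriction on the unit vectors. Insert $Y/Y$ and transform $\xi$ to $e_1$:
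$$
Z_n[F]=\int dU\,e^{-S(U)}\prod_{\mathbf x}F(P_{\mathbf x})\ \frac{e^{-\kappa\langle e_1,He_1\rangle}}{Y(U)}.
$$
For a lower bound, keep only the configurations with $U'$ regular, all $|u-u^0|\le1/K$ and all $|W|\le\delta$. They are split. Their U(1) action is $o(NL^3)$, and $\kappa\langle e_1,He_1\rangle=\kappa|W|^2+o(NL^3)$.

We claim that $Y(U)\preceq I_0[P]$ for these configurations. Thicken each unit sphere to the shell $1\le|\xi|\le1+1/K$. This changes the exponent by $O(|\Lambda|)$, and each shell has volume at least $2\pi/(a_nK)$. Replacing $H$ by $H+\epsilon^2$ changes the exponent by $O(\kappa\epsilon^2|\Lambda|)=o(NL^3)$. Extending the integral to all of $\mathbb C^{n|\Lambda|}$, we obtain
$$
Y(U)\preceq\big[a_nK(\pi/\kappa)^n\big]^{|\Lambda|}\det(H+\epsilon^2)^{-1}\doteq I_0[P].
$$
The last step is Lemma 5(a). It applies because the plaquettes of $\bar u^0U$ are $1+O(\delta)$, and its Polyakov loops are $e^{-i\alpha}P_{\mathbf x}$.

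We arrive at (5.2) with the inequality reversed and with the three restrictions in place. The restriction on $W$ can be dropped, because the Gaussian measure has $\langle|W_\mu(x)|^2\rangle\le N/\kappa\le\delta^2/2$. Apply (5.1). The restriction on $u$ costs a factor $(CK)^{-4|\Lambda|}\doteq1$. By Lemma 2 for the $F'$-ensemble, the restriction on $U'$ costs at most a factor 2. ∎

## 6. No stray eigenvalues of the Polyakov loop.

We now prove Theorem 2, starting with U(N). Proposition 6 is used twice: first to collect most of the eigenvalues, and then to collect the rest.

**Most eigenvalues are close together.** Define
$$
\mathcal E_n(P)=\sum_jc_j\big(n^2-|{\rm Tr}P^j|^2\big).
$$
The weight $e^{\mathcal E_n}$ is the double trace deformation [12] that cancels the one loop potential. If $P\sim_\alpha P'$, then
$$
\mathcal E_n(P)=\mathcal E_{n-1}(P')+2{\rm Tr}\,v(e^{-i\alpha}P')+o(N).
$$
Take a grid of at most $7/\delta_0$ angles with spacing at most $\delta_0$. Every $P$ has an eigenvalue within $\delta_0$ of some grid point. Summing over the grid with (3.1) and using Proposition 6(a), we get
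$$
z_n[e^{\mathcal E_n}]\le e^{o(N)}q_n\,z_{n-1}[e^{\mathcal E_{n-1}}]. \tag{6.1}
$$

For the opposite direction put $F_n(P)=e^{-2(N-n){\rm Tr}\,v(P)}$, so that $F_N=1$. If $P\sim_0P'$, then $F_n(P)\ge e^{-o(N)}F_{n-1}(P')\,e^{2{\rm Tr}\,v(P')}$. Proposition 6(b) gives
$$
z_n[F_n]\ge e^{-o(N)}q_n\,z_{n-1}[F_{n-1}]. \tag{6.2}
$$

At $n=1$ we have $\mathcal E_1=0$ and $z_1[1]\le1$. Keeping all links within $1/K$ of 1 shows that $z_1[F_1]\ge e^{-o(N)}$. Now iterate (6.1) and (6.2) up to $n=N$. The factors $q_n$ cancel, leaving $z_N[e^{\mathcal E_N}]\le e^{o(N^2)}z_N[1]$. For any fixed $t>0$ and large $b$, therefore,
$$
z_N\big[1_{\{\mathcal E_N>c_1tN^2\}}\big]\le e^{-c_1tN^2/2}\,z_N[1]. \tag{6.3}
$$

**No eigenvalue is left behind.** Let $\mathcal A$ be the set of matrices that have zero trace, or an eigenvalue at an angle greater than $\sigma$ from the phase of the trace. Take $t$ small, and let $P\in\mathcal A$ have $\mathcal E_N(P)\le c_1tN^2$. Then $|{\rm Tr}P|\ge(1-t)N$. So there are grid points $\alpha_0$ and $\alpha$, at angular distance at least $\sigma-2\delta_0$, such that

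- ${\rm Re\,Tr}(1-e^{-i\alpha_0}P)\le2tN$, and
- $P$ has an eigenvalue within $\delta_0$ of $e^{i\alpha}$.

Let $F$ be the indicator of these two conditions. Let $F'$ be the indicator of ${\rm Re\,Tr}(1-e^{-i\alpha_0}P')\le3tN$ on ${\rm U}(N-1)$. If $F(P)=1$ and $P\sim_\alpha P'$, then $F'(P')=1$.

On the support of $F'$, Cauchy–Schwarz and the Lipschitz bound on $v$ give
$$
{\rm Tr}\,v(e^{-i\alpha}P')\ge N\big(v(\sigma)-C\sqrt t\big),\qquad{\rm Tr}\,v(e^{-i\alpha_0}P')\le C\sqrt t\,N,
$$
once $b$ is large. We remove the color at $\alpha$ with Proposition 6(a), and put it back at $\alpha_0$ with Proposition 6(b):
$$
z_N[F]\le e^{-2Nv(\sigma)+C\sqrt tN+o(N)}\,q_Nz_{N-1}[F'],
$$
$$
z_N[1]\ge e^{-C\sqrt tN-o(N)}\,q_Nz_{N-1}[F'].
$$
The unknown factor $z_{N-1}[F']$ cancels. Sum over the $O(\delta_0^{-2})$ pairs of grid points and add (6.3). Choosing first $t$ small and then $b$ large, we find
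$$
z_N[1_{\mathcal A}]\le e^{-\frac32Nv(\sigma)}\,z_N[1]. \tag{6.4}
$$
With (3.1), this proves the theorem for U(N).

**From U(N) to SU(N).** A Haar distributed U(N) link is an SU(N) link times an independent uniform phase. For fixed phases we get an SU(N) theory with phases on its plaquettes. Lemma 1 therefore gives $z^{\rm U}[1]\le z^{\rm SU}[1]$.

The set $\mathcal A$ is invariant under multiplication by phases. If all the link phases are within $1/(KN)$ of 1, they change the action by $O(|\Lambda|)$. This restriction has measure $e^{-o(NL^3)}$, so $z^{\rm SU}[1_{\mathcal A}]\le e^{o(N)}z^{\rm U}[1_{\mathcal A}]$. Thus (6.4) holds for SU(N) with an extra factor $e^{o(N)}$, and (3.1) completes the proof of Theorem 2. ∎

## 7. The gap.

The passage from the gauge field to the Dirac spectrum is deterministic. That small plaquettes make $H_w$ invertible is known [13]. For $D_o$ we need the Polyakov loops as well.

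**Lemma 7.** *Given $L_4$ and $\eta>0$, there is $\sigma_0>0$ with the following property, for every $N$. If $L\ge1/\sigma_0$, all $\|1-U_p\|\le\sigma_0$ and all $\|P_{\mathbf x}-e^{i\phi}\|\le\sigma_0$, then $H_w$ is invertible and $|\lambda_1(\theta)-\lambda_0(\theta)|\le\eta$ for all $\theta$.*

*Proof.* Otherwise there is a sequence of counterexamples with $\sigma_0\to0$ and with twists converging to some $\theta$. Consider bounded sequences of operators, modulo sequences that tend to zero in norm. They form a C\*-algebra, whose norm is the limit superior of the norms. In this algebra the twisted shifts $T_\mu$ are commuting unitaries, and $T_4^{L_4}=-e^{i\theta}$. So their joint spectrum lies in $\{(e^{ip_\mu}):p\in\mathcal B_\theta\}$.

Every $p\in\mathcal B_\theta$ occurs. To see this, take spatial cubes whose side $r$ grows so slowly that $r\sigma_0\to0$. On such a cube, times the time circle, there is a U(N) gauge in which the spatial links tend to 1 and the twisted temporal links tend to $e^{ip_4}$. A spatial plane wave, smoothly cut off to the cube, is then an approximate joint eigenvector.

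The $T_\mu$ thus generate the algebra of continuous functions on $\mathcal B_\theta$, and $H_w$ becomes the free Wilson operator. Its square is $\omega(p)^2>0$. Hence the $H_w$ of the sequence eventually have a uniform gap, and ${\rm sign}(H_w)$ is given by one continuous function of $H_w$. It follows that $D_o^\dagger D_o$ becomes the function $y(p)=\frac12(1+w/\omega)$.

The same argument applies to every subsequence. So $\|1-D_o^\dagger D_o\|$ converges to $1-\min y$, and the lowest eigenvalue of $D_o^\dagger D_o$ converges to $\min y$. This minimum is less than 1. An eigenvalue $y$ of $D_o^\dagger D_o$ corresponds to the eigenvalue $\sqrt{y/(1-y)}$ of $\sqrt{-A^2}$. Thus $\lambda_1\to\lambda_0(\theta)$. Since $\lambda_0$ is continuous, this is a contradiction. ∎

*Proof of Theorem 1.* We may assume $L^5<N^2$, so (2.7) holds. Take $\sigma_0<1$ from Lemma 7 and put $\sigma=\sigma_0/6$. Let $t_{\mathbf x}={\rm Tr}P_{\mathbf x}/N$. We exclude three events.

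1. The configuration is not regular. By Lemma 2 this has probability at most $e^{-N}$.
2. The conclusion of Theorem 2 fails at some site. This has probability at most $L^3e^{-Nv(\sigma)}$.
3. Two neighbors have $|t_{\mathbf x}-t_{\mathbf y}|>\sigma/(2L)$. By Lemma 3 this has probability at most $CL^5/(b\sigma^2N^2)$.

For large $b$ the sum is less than $L^5/N^2$.

Outside these events $\|P_{\mathbf x}-t_{\mathbf x}\|\le2\sigma$. Any two sites are joined by at most $3L/2$ links, so each $t_{\mathbf x}$ is within $\sigma$ of the spatial average $\bar t$. Hence $\|P_{\mathbf x}-\bar t\|\le3\sigma$ and $|\bar t|\ge1-3\sigma$. The phase of $\bar t$ is $\phi$, so $\|P_{\mathbf x}-e^{i\phi}\|\le\sigma_0$. For large $b$ we also have $\epsilon^{0.99}\le\sigma_0$ and $L\ge1/\sigma_0$. Lemma 7 now applies. ∎

## 8. Comparison to earlier results.

The evidence for a gap in [1,2] is numerical, with $N\le53$ and $L\le8$. The dependence on the twist was explained in [1] by a static approximation, related to the random matrix model of [14]. Theorem 1 and (2.4) give
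$$
3\lambda_1\simeq(\pi-|\theta|)\,T,\qquad T=1/L_4,
$$
without that approximation. The error can be made an arbitrarily small fraction of $T$ by taking $L_4$, and then $b$, large. This confirms the perturbative expectation of [2] for the position of the edge. It says nothing about the shape of the density there.

The closest rigorous results are those of Borgs and Seiler [8] and of Tomboulis and Yaffe [15]. The former prove deconfinement at weak coupling, and also discuss the 't Hooft limit. Their result concerns long range order of ${\rm Tr}P$ and does not locate individual eigenvalues. The latter prove chiral symmetry restoration at sufficiently high temperature for SU(2). Neither work gives a gap in the Dirac spectrum. The leading weak coupling term of the free energy was derived in [16] at fixed $N$. Section 6 requires estimates that are uniform in $N$ and that resolve a single color.

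Anomaly arguments [17] address the opposite implication, that chiral symmetry stays broken as long as the theory confines. They do not show that it is ever restored.

## 9. Conclusions

At high temperature the planar lattice theory restores chiral symmetry through a gap in the spectrum of the overlap operator. The gap is bounded below independently of the volume, and at weak coupling it approaches the free value for every twist. The reason is that moving one eigenvalue of the Polyakov loop away from the others costs a free energy of order $N$ per spatial site, while all the terms we cannot compute either cancel or are $o(N)$.

The result has three limitations. First, the threshold $b_0$ is far above the couplings simulated in [1], so we have not proved that the gap opens exactly at $T_d$, and we say nothing about the supercooled phase. Second, $b_0$ depends on $L_4$, so the theorem does not reach the continuum limit at fixed $T/T_d$. Third, as in [1], we work in the pure gauge ensemble, and the alignment of the vacuum is imposed through the boundary condition.

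## References

[1] R. Narayanan and H. Neuberger, Phys. Lett. B638 (2006) 546, hep-th/0605173.

[2] R. Narayanan and H. Neuberger, *More about chiral symmetry restoration at finite temperature in the planar limit*, hep-lat/0612006.

[3] B. Lucini, M. Teper and U. Wenger, JHEP 0502 (2005) 033.

[4] R. G. Edwards, U. M. Heller, J. Kiskis and R. Narayanan, hep-lat/9910041.

[5] D. J. Gross, R. D. Pisarski and L. G. Yaffe, Rev. Mod. Phys. 53 (1981) 43; N. Weiss, Phys. Rev. D24 (1981) 475.

[6] H. Neuberger, Phys. Lett. B417 (1998) 141.

[7] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. 50 (1976) 79; J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. 62 (1978) 1.

[8] C. Borgs and E. Seiler, Commun. Math. Phys. 91 (1983) 329.

[9] E. Brézin and J. Zinn-Justin, Phys. Lett. B288 (1992) 54.

[10] D. Zwanziger, Nucl. Phys. B345 (1990) 461; C. Parrinello and G. Jona-Lasinio, Phys. Lett. B251 (1990) 175.

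[11] T. Royen, Far East J. Theor. Stat. 48 (2014) 139.

[12] M. Ünsal and L. G. Yaffe, Phys. Rev. D78 (2008) 065035.

[13] P. Hernández, K. Jansen and M. Lüscher, Nucl. Phys. B552 (1999) 363; H. Neuberger, Phys. Rev. D61 (2000) 085015.

[14] M. A. Stephanov, Phys. Lett. B375 (1996) 249.

[15] E. T. Tomboulis and L. G. Yaffe, Phys. Rev. Lett. 52 (1984) 2115; Commun. Math. Phys. 100 (1985) 313.

[16] S. Chatterjee, arXiv:1602.01222; C. Brennecke, arXiv:2511.07297.

[17] S. Coleman and E. Witten, Phys. Rev. Lett. 45 (1980) 100; H. Shimizu and K. Yonekura, Phys. Rev. D97 (2018) 105011.
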